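\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{afl}{Theorem AFL}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}

\title{A short proof of Kupavskii's theorem\\ on random Kneser graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kupavskii proved that, in seven ranges of the parameters, a random subhypergraph of the Kneser hypergraph $KG^r_{n,k}$ has chromatic number at least $\chi(KG^r_{n,k+l})$. We derive all seven statements from the Alon--Frankl--Lov\'asz theorem by two short arguments. The first takes a minimal family that cannot be list coloured. The second deletes a set of points and inserts the colours seen on it as new points. Four of the seven ranges are enlarged along the way. In particular, for $l=1$ we allow every $r$, rather than only powers of two, and $n-rk$ may be of order $n/(\log n)^{1/(r-1)}$, rather than roughly $n^{r/(r+1)}$.
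\end{abstract}

\section{Introduction}

The vertices of the Kneser hypergraph $KG^r_{n,k}$ are the $k$-subsets of $[n]$, and its edges are the collections of $r$ pairwise disjoint $k$-sets. A colouring is proper if no edge is monochromatic. Lov\'asz \cite{Lov} for $r=2$, and Alon, Frankl and Lov\'asz \cite{AFL} in general, proved that
\[
\chi(KG^r_{n,k})=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil\qquad(n\ge rk).
\]
This is the only external result needed for our main theorem. We use it in the following form.

\begin{afl}
If $|X|\ge rq+(r-1)(d-1)$ and the $q$-subsets of $X$ are coloured with $d$ colours, then some $r$ pairwise disjoint $q$-subsets have the same colour.
\end{afl}

Let $KG^r_{n,k}(p)$ be obtained by keeping each edge independently with probability $p$. We ask for which positive integers $k=k(n)$ and $l=l(n)$ the inequality
\begin{equation}\label{goal}
\chi\bigl(KG^r_{n,k}(p)\bigr)\ \ge\ \chi\bigl(KG^r_{n,k+l}\bigr)
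\end{equation}
holds asymptotically almost surely (a.a.s.) as $n\to\infty$. As in \cite{Kup}, $f\gg g$ and $g\ll f$ mean that $f\ge Cg$ for all large $n$, where $C$ is a sufficiently large constant depending only on the fixed parameters. Logarithms are natural.

\subsection*{Previous results}

The problem was introduced by Kupavskii \cite{Kup0} for graphs and extended to hypergraphs by Alishahi and Hajiabolhassan \cite{AH}. Their bounds were improved as follows.

\begin{theorem}[Kupavskii {\cite[Theorem 1]{Kup}}]\label{old}
Fix $p\in(0,1)$ and $r\ge2$. Then \eqref{goal} holds a.a.s.\ in each of the following cases.
\begin{enumerate}
\item[\rm(i)] $r$ is a power of two, $l=1$, and $n-rk\ll n^{r/(r+1)}(\log n)^{-1/(r+1)}$.
\item[\rm(ii)] $r=2$, one of $k,l$ is a fixed integer $a$, and the other is $\gg(n\log n)^{1/a}$.
\item[\rm(iii)] $r\ge3$, one of $k,l$ is fixed, and the other is $\gg(\log n)^{1/\gamma}$, where $\gamma>0$ is given by
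\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
 & l\text{ fixed} & k\text{ fixed}\\ \hline
r=3 & 3l-4 & 3k-\frac{11}{2}\\
r>3 & r(l-2)-1 & r(k-1)-\frac{2r-1}{r-1}
\end{array}
\]
\end{enumerate}
\end{theorem}

The condition $\gamma>0$ says that the fixed parameter is at least $2$, and at least $3$ if it is $l$ and $r>3$. These restrictions are implicit in the statement in \cite{Kup} and explicit in its proof.

For $r=2$ and $p=1/2$, Kiselev and Kupavskii \cite{KK} later obtained much stronger results than (ii) when $k$ is fixed or $l\ge 6$. They showed that a.a.s.\ $\chi(KG^2_{n,k}(1/2))$ equals $n-\Theta((\log n)^{1/(2k-2)})$ for fixed $k\ge3$, and $n-\Theta(\sqrt{\log n\log\log n})$ for $k=2$. They also proved \eqref{goal} for $l=6$ and $k\ge(1+\varepsilon)\log_2\log_2n$. Their proof is a longer structural analysis of independent sets, and it invokes Theorem~\ref{old} for large $k$. For hypergraphs and fixed $k$, they showed that \eqref{goal} requires $l=\Omega((\log n)^{1/(r(k-1))})$. To our knowledge, parts (i) and (iii) have not been improved or reproved.

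\subsection*{What is new}

We give a short proof of the following stronger statement.

\begin{theorem}\label{new}
Fix $p\in(0,1)$ and $r\ge2$. Then \eqref{goal} holds a.a.s.\ in each of the following cases.
\begin{enumerate}
\item[\rm(i)] $l=1$ and $n-rk\ll n/(\log n)^{1/(r-1)}$.
\item[\rm(ii)] $r=2$, one of $k,l$ is a fixed integer $a$, and the other is $\gg(n\log n)^{1/a}$.
\item[\rm(iii)] $r\ge3$, one of $k,l$ is a fixed integer $a\ge2$, and the other is $\gg(\log n)^{1/\gamma}$. Here $\gamma=r(a-1)-1$, except that $\gamma=3/2$ when $(r,k)=(3,2)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{new} contains Theorem~\ref{old}. The range in (i) is larger, and (ii) is the same. In (iii), our $\gamma$ equals the entry $3l-4$ of the table and exceeds each of the other three entries. We do not recover the sharper results of \cite{KK} for graphs.

The proof in \cite{Kup} needs, for (i), the theorem of Alon, Drewnowski and \L uczak \cite{ADL} on stable Kneser hypergraphs. For (ii) and (iii), it uses a dyadic sequence of scales tuned to $r$, separate recolouring arguments for $r=2$, $r=3$ and $r>3$, and a system of four inequalities that is checked case by case. We need none of these. Parts (i) and (ii) both follow from one counting argument (Section~\ref{secA}). Part (iii) follows from one extremal choice and one application of Theorem AFL, which are the same for all $r$ (Section~\ref{secB}).

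Some ideas are inherited. Colouring a larger set by a colour that is frequent among its $k$-subsets appears in \cite{AH} and in \cite{Kup}, where it is credited to Alon. The plan of Section~\ref{secB}, to use a set carrying many colours to find an unbalanced complete $r$-partite hypergraph and then take a union bound, comes from \cite[Section 4]{Kup}. Adding a point to represent a colour is the standard way to obtain off-diagonal versions of Theorem AFL (cf.\ \cite{AFL}). Passing to a critical subhypergraph and counting connected sets by walks are also standard.

\subsection*{Notation}

Put $m=k+l$ and $M=\binom mk$. If $n<rm$, then $KG^r_{n,m}$ has no edges and \eqref{goal} is trivial. So assume $n\ge rm$, and put $d=\chi(KG^r_{n,m})-1$. The formula for the chromatic number gives
\begin{equation}\label{nd}
1\le d\le n\qquad\text{and}\qquad n\ge rm+(r-1)(d-1).
\end{equation}
Inequality \eqref{goal} says that $KG^r_{n,k}(p)$ has no proper $d$-colouring.

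\section{A minimal uncolourable family}\label{secA}

\begin{proposition}\label{A}
Let $h=\min(k,l)$. If $p\,(M/2d)^{r-1}\ge 9rh\log n$, then \eqref{goal} fails with probability at most $1/(n-1)$.
\end{proposition}

\begin{proof}
Put $y=M/(2d)$. Call two $k$-sets $S,T$ \emph{close} if $|S\setminus T|\le h$. Any two $k$-subsets of an $m$-set are close. A \emph{witness} is a nonempty family $\cS$ of $k$-subsets of $[n]$, together with a $d$-colouring of $\cS$, such that
\begin{enumerate}
\item[(a)] each $S\in\cS$ lies in at least $y^{r-1}$ monochromatic edges of $KG^r_{n,k}$ inside $\cS$;
\item[(b)] each component of the closeness graph on $\cS$ has at least $k/2$ vertices.
\end{enumerate}

\emph{Every $d$-colouring of the $k$-sets contains a witness.}
Give each $m$-set $A$ the list $L(A)$ of colours that appear on at least $y$ of its $k$-subsets. By \eqref{nd} and Theorem AFL, $KG^r_{n,m}$ cannot be properly coloured from these lists. Let $\cA$ be a minimal family of $m$-sets that cannot be properly coloured from its lists, and put
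\[
\cS=\bigcup_{A\in\cA}\cS_A,\qquad
\cS_A=\Bigl\{S\in\tbinom Ak:\ \text{the colour of $S$ is in }L(A)\Bigr\}.
\]
The members of $\cS_A$ are pairwise close, and $|\cS_A|\ge M-dy=M/2\ge k/2$. This gives (b).

For (a), let $S\in\cS_A$ have colour $c$. Colour $\cA\setminus\{A\}$ properly from its lists, and give $A$ the colour $c$. This must create a monochromatic edge $\{A,A_2,\dots,A_r\}$. Thus $c\in L(A_i)$, and $\cS_{A_i}$ has at least $y$ members of colour $c$, for $i=2,\dots,r$. Choosing one for each $i$ gives at least $y^{r-1}$ monochromatic edges through $S$.

\smallskip
\emph{There are at most $n^{8hN}$ witnesses with $|\cS|=N$.}
A $k$-set is close to at most $n^{2h}$ sets, since each of them is reached by $h$ moves of the form ``delete a point, then add a point''. A connected graph on $j$ vertices is covered by a walk of $2(j-1)$ steps around a spanning tree. Hence there are at most $n^kn^{4hj}\le n^{(4h+2)j}$ possible components of any size $j\ge k/2$. There are at most $2^N$ sequences of component sizes and $d^N$ colourings. The number of witnesses is therefore at most $2^Nd^Nn^{(4h+2)N}\le n^{8hN}$.

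\smallskip
By (a), a witness of size $N$ has at least $Ny^{r-1}/r$ monochromatic edges. If \eqref{goal} fails, then some witness has lost all of its monochromatic edges. This has probability at most
\[
\sum_{N\ge1}n^{8hN}e^{-pNy^{r-1}/r}\le\sum_{N\ge1}n^{-N}=\frac1{n-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{new}\,(i) and (ii)]
In (i) we have $h=1$ and $d\le n-rk$, and $M=k+1\ge n/(2r)$ for large $n$. So $M/d\gg(\log n)^{1/(r-1)}$. In (ii) we have $h\le a$, $d\le n$ and $M=\binom ma\ge(m/a)^a\gg n\log n$. In both cases Proposition~\ref{A} applies.
\end{proof}

\section{Trading points for colours}\label{secB}

Put $s=r+1$. For $m\le q\le n$, define
\[
t_q=\left\lceil\frac{Mm}{2sq^2}\right\rceil,\qquad
z_q=\left\lceil\frac1{2sq}\binom qk\right\rceil,
\qquad\text{so that}\quad 1\le t_q\le z_q\le\binom qk .
\]
A \emph{$q$-box} consists of families $\cF_1,\dots,\cF_r$ of $k$-subsets of $[n]$, of sizes $t_q,z_q,\dots,z_q$, whose unions $\bigcup\cF_1,\dots,\bigcup\cF_r$ are pairwise disjoint and have at most $q$ points each. Choosing one set from each family gives $t_qz_q^{r-1}$ distinct edges of $KG^r_{n,k}$, which we call the edges of the box.

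\begin{lemma}\label{box}
Every $d$-colouring of the $k$-subsets of $[n]$ contains a monochromatic $q$-box for some $q$ with $m\le q\le n$.
\end{lemma}

\begin{proof}
Call $q$ \emph{good} if, for every $A\subseteq[n]$ with $|A|\le q$, some set of at most $sq$ colours covers all but at most $Mm/(2q)$ of the $k$-subsets of $A$. Since $d\le n$, the number $n$ is good. Let $q$ be the least good integer with $q\ge m$. As $Mm/(2q)\le\frac12\binom qk$, the most frequent colour in any $q$-subset of $[n]$ appears there at least $z_q$ times.

We claim that there are a set $W\subseteq[n]$ with $|W|\le q$ and a set $\Gamma$ of colours, each appearing on at least $t_q$ of the $k$-subsets of $W$, such that
\begin{equation}\label{gain}
|\Gamma|-|W|\ge r(q-m).
\end{equation}
If $q=m$, take both sets empty. Otherwise, let $W$ be a set of at most $q-1$ points showing that $q-1$ is not good. Order the colours by decreasing frequency in $W$, and let $\Gamma$ consist of the first $s(q-1)$. These leave more than $Mm/(2(q-1))$ of the $k$-subsets of $W$ uncovered. Since $q$ is good, adding the next $s$ colours (or all that remain) leaves at most $Mm/(2q)$ uncovered. So one of the added colours, and hence every colour in $\Gamma$, appears more than
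\[
\frac1s\left(\frac{Mm}{2(q-1)}-\frac{Mm}{2q}\right)>\frac{Mm}{2sq^2}
\]
times in $W$. Also $|\Gamma|-|W|\ge r(q-1)$, which proves the claim.

Now delete the points of $W$ and insert the colours of $\Gamma$ as new points. By \eqref{nd} and \eqref{gain}, the new ground set $X=([n]\setminus W)\sqcup\Gamma$ has at least $rq+(r-1)(d-1)$ points. Colour each $q$-subset $B$ of $X$ by any element of $B\cap\Gamma$ if there is one, and otherwise by the most frequent colour among the $k$-subsets of $B$.

Theorem AFL gives pairwise disjoint $q$-sets $B_1,\dots,B_r$ of one colour $c$. Any of them that meets $\Gamma$ contains the point $c$, so we may assume that $B_2,\dots,B_r$ avoid $\Gamma$. Each $B_i$ that avoids $\Gamma$ lies in $[n]\setminus W$ and has at least $z_q\ge t_q$ $k$-subsets of colour $c$. If $B_1$ also avoids $\Gamma$, we therefore find the box in $B_1,\dots,B_r$. Otherwise $c\in\Gamma$, and we find it in $W,B_2,\dots,B_r$.
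\end{proof}

\begin{proof}[Proof of Theorem~\ref{new}\,(iii)]
The hypothesis gives $m^\gamma\gg\log n$. In particular $m\to\infty$, and $k,l\ge2$ for large $n$. By Lemma~\ref{box}, it suffices to show that a.a.s.\ every box keeps one of its edges.

Fix $q$, and write $t=t_q$, $z=z_q$, $Q=\binom qk$ and $E=tz^{r-1}$. Each family in a $q$-box is specified by a $q$-set and at most $z$ of its $k$-subsets. The number of choices for it is at most
\[
n^q\sum_{j\le z}\binom Qj\le n^q(eQ/z)^z\le n^q(2esq)^z.
\]
So the probability that some $q$-box loses all its edges is at most
\begin{equation}\label{union}
\exp\bigl(rq\log n+rz\log(2esq)-pE\bigr).
\end{equation}
We compare $E$ with the two positive terms. All estimates are uniform in $q\ge m$, and implied constants depend only on $r$ and $a$.

First, $2\le k\le q-2$ gives $Q\ge\binom q2$, so $z=\Omega(q)$. Since $r\ge3$, we have $E\ge z^2=\Omega(zq)$. Hence $rz\log(2esq)\le pE/2$ for large $n$.

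Second, we claim that $E/q=\Omega(m^\gamma)$. From $Q/M=\prod_{i=0}^{k-1}\frac{q-i}{m-i}\ge(q/m)^k$ we get
\[
\frac Eq\ \ge\ \frac{Mm}{2sq^3}\left(\frac{M(q/m)^k}{2sq}\right)^{r-1}
=\ \frac1{(2s)^r}\cdot\frac{M^r}{m^{r+1}}\cdot\left(\frac qm\right)^{(k-1)(r-1)-3}.
\]
If $(r,k)\ne(3,2)$, the last exponent is nonnegative, and the claim follows from $M\ge(m/a)^a$. If $(r,k)=(3,2)$, then $t\ge\sqrt t=\Omega(m^{3/2}/q)$, so $E/q=tz^2/q=\Omega(m^{3/2})$, as claimed.

As $m^\gamma\gg\log n$, the claim gives $(r+1)q\log n\le pE/2$. Thus \eqref{union} is at most $n^{-q}$. Since $\sum_{q\ge m}n^{-q}\to0$, the proof is complete.
\end{proof}

This proves Theorem~\ref{new}, and with it Theorem~\ref{old}.

\begin{remark}
It is noted in \cite{Kup} that the bounds extend to Schrijver graphs and stable Kneser hypergraphs. The same is true here. Call a subset of a cyclically ordered set \emph{stable} if any two of its points are at cyclic distance at least $r$. When $r$ is a power of two, Theorem AFL remains true if only the stable $q$-sets are coloured \cite{Sch,ADL}. For such $r$, Theorem~\ref{new} holds with $KG^r_{n,k}(p)$ restricted to the stable $k$-sets.

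Indeed, subsets of stable sets are stable, so the proof of Proposition~\ref{A} works verbatim with stable $m$-sets. In Lemma~\ref{box}, define ``good'' using only stable sets $A$. If $q>m$, also delete $1,\dots,r-1$ from $X$. This is affordable because $r(q-1)-(r-1)\ge r(q-m)$. Order $X$ cyclically by listing the remaining points of $[n]$ in increasing order, followed by $\Gamma$. A stable subset of $X$ that avoids $\Gamma$ is then stable in $[n]$, and the rest of the proof is unchanged.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AH} M. Alishahi and H. Hajiabolhassan, Chromatic number of random Kneser hypergraphs, \emph{J. Combin. Theory Ser. A} 154 (2018), 1--20; arXiv:1607.07432.

\bibitem{ADL} N. Alon, L. Drewnowski and T. \L uczak, Stable Kneser hypergraphs and ideals in $\mathbb N$ with the Nikod\'ym property, \emph{Proc. Amer. Math. Soc.} 137 (2009), 467--471.

\bibitem{AFL} N. Alon, P. Frankl and L. Lov\'asz, The chromatic number of Kneser hypergraphs, \emph{Trans. Amer. Math. Soc.} 298 (1986), 359--370.

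\bibitem{KK} S. Kiselev and A. Kupavskii, Sharp bounds for the chromatic number of random Kneser graphs, \emph{J. Combin. Theory Ser. B} 157 (2022), 96--122; arXiv:1810.01161.

\bibitem{Kup0} A. Kupavskii, On random subgraphs of Kneser and Schrijver graphs, \emph{J. Combin. Theory Ser. A} 141 (2016), 8--15; arXiv:1502.00699.

\bibitem{Kup} A. Kupavskii, Random Kneser graphs and hypergraphs, \emph{Electron. J. Combin.} 25(4) (2018), P4.52; arXiv:1612.03868.

\bibitem{Lov} L. Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, \emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{Sch} A. Schrijver, Vertex-critical subgraphs of Kneser graphs, \emph{Nieuw Arch. Wisk.} (3) 26 (1978), 454--461.

\end{thebibliography}
\end{document}
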